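\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dt}{\mathrm{D}_t}
\newcommand{\gr}{\overline{\nabla}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\begin{document}
\title[Layered models as limits of continuous stratification]{Layered Quasi-Geostrophic Models as Limits of Continuous Stratification: Weak Solutions and the Sharp Thermocline Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Layered quasi-geostrophic models replace the density profile of a rotating fluid by a staircase. We justify this replacement for the nonlinear inviscid dynamics, on every bounded time interval.

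First, we prove that the three-dimensional quasi-geostrophic system has a unique global solution with bounded potential vorticity over \emph{every} bounded monotone profile, jumps and flat parts included. The solution is H\"older continuous with respect to the profile in $L^1$, and Lipschitz continuous if the datum is horizontally regular. It follows that the two-layer model is the limit of a thin thermocline, and that the $N$-layer model converges to the continuous one, with the optimal rate $1/N$ for regular data. The proof compares flow-maps, using kernel estimates that do not depend on the profile.

Second, we derive the layered models from the three-dimensional Boussinesq equations with smooth stratification, when the thermocline thickness $\delta$ and the Rossby number $\eps$ vanish together and $\delta|\log\eps|\to\infty$. We also prove convergence of the $N$-layer model in the presence of surface buoyancy, as long as the limit stays regular.
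\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This paper is concerned with the quasi-geostrophic system over a background buoyancy profile $b$, which we write as
\begin{equation}\label{QG}\tag{QG$_b$}
\left\{
\begin{array}{ll}
\partial_t q+u\cdot\nabla q=0,\qquad u=\nabla^\perp\psi, &\qquad (t,x,z)\in\R^+\times\T^2\times I,\\[1mm]
q=\Delta\psi+\partial_z\zeta,\qquad \partial_z\psi=\zeta\,db, &\qquad \zeta|_{z=0}=\zeta|_{z=1}=0,\\[1mm]
q|_{t=0}=q_0.
\end{array}\right.
\end{equation}
Here $I=(0,1)$ and $\T^2=(\R/2\pi\mathbb Z)^2$, and the domain $\Omega=\T^2\times I$ carries the normalized Lebesgue measure. The operators $\nabla$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\Delta$ act on $x$ only. The unknown $q$ is the potential vorticity, $\psi$ is the stream function, and $-\zeta$ is the vertical displacement of the density surfaces. All three have zero horizontal mean at almost every height. By a \emph{profile} we mean any bounded non-decreasing function $b:I\to\R$, and $db$ is its Stieltjes measure.

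Two familiar models are special cases. If $b$ is smooth and $b'>0$, then $q=\Delta\psi+\partial_z(\partial_z\psi/b')$, which is the continuously stratified system. If $b$ is a staircase, with steps of lengths $h_1,\dots,h_N$ and jumps $g_1,\dots,g_{N-1}$, then $\psi$ equals a function $\psi_j(t,x)$ on the $j$-th step. The averages $q_j$ of $q$ over the steps then solve the $N$-layer model
\begin{equation}\label{layers}\tag{QG$_N$}
\partial_tq_j+\nabla^\perp\psi_j\cdot\nabla q_j=0,\qquad
q_j=\Delta\psi_j+\frac{\psi_{j+1}-\psi_j}{h_jg_j}-\frac{\psi_j-\psi_{j-1}}{h_jg_{j-1}},
\end{equation}
where the terms containing $g_0$ or $g_N$ are omitted. For $N=2$ this is the model of Phillips \cite{Ph}.

Layered models are used both as idealizations of a sharp thermocline and as vertical discretizations, see \cite[Chapter 6]{Pe} and \cite{RYG}. Both uses presuppose that layered and continuously stratified solutions are close when their profiles are close. This is the problem of the \emph{sharp stratification limit} and of its converse, the many-layer limit. It has been solved for steady waves \cite{Ja,CW}. For hydrostatic flows, both limits have been justified locally in time after adding a diffusivity to the equations \cite{Ad,ABD}. For the linearized Euler equations, see the recent study \cite{Fr}. We know of no earlier proof of either limit for the nonlinear inviscid quasi-geostrophic dynamics. The first part of this paper proves both, in the following class of solutions.

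\begin{defin}[Weak and Lagrangian solutions]
A \emph{weak solution} of \eqref{QG} is a function $q\in L^\infty_{\rm loc}(\R^+;L^\infty(\Omega))$ such that
\[
\int_0^\infty\!\!\int_\Omega q\,(\partial_t\varphi+u\cdot\nabla\varphi)+\int_\Omega q_0\,\varphi(0)=0
\qquad\text{for all }\varphi\in C_c^\infty([0,\infty)\times\Omega),
\]
where $u$ is obtained from $q$ through the second line of \eqref{QG}. It is \emph{Lagrangian} if $q(t,X(t,x,z),z)=q_0(x,z)$, where $X(\cdot,\cdot,z)$ is the flow-map of $u(\cdot,\cdot,z)$ on $\T^2$.
\end{defin}

The two kinds of profile have so far been treated separately. Bourgeois and Beale \cite{BB} constructed global smooth solutions over smooth profiles with $b'>0$. Weak solutions with surface buoyancy, without uniqueness, were obtained in \cite{PV,NV}, with $b'$ bounded above and below. Yudovich's theory \cite{Yu} was extended to a fixed number of layers by Chen \cite{Ch}, and by Hassainia and Houamed \cite{HH} for two layers in the plane. The constants in these works depend on the stratification, and are not controlled in the limits that interest us.

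Our starting point is the method of \cite{HH}. There the vertical coupling is diagonalized, so that each velocity becomes a combination of an Euler and a shallow-water velocity. Two solutions are then compared through the $L^1$ distance between their flow-maps, following \cite{CS}; see also \cite{MP}. For a general profile the same diagonalization reads
\begin{equation}\label{modes}
\psi=-\sum_{n\ge0}(\lambda_n-\Delta)^{-1}\langle q,e_n\rangle_{L^2(I)}\,e_n(z),\qquad 0=\lambda_0<\lambda_1<\cdots.
\end{equation}
An $L^\infty$ estimate made mode by mode is not uniform in $b$. We therefore keep the modes together. On each horizontal Fourier mode, \eqref{modes} is the resolvent of a vertical operator that obeys a maximum principle, whatever $b$ is. This gives universal kernel estimates, and the comparison of flow-maps can then be run between two \emph{different} models.

Let $d$ be the distance on $\T^2$. We write $\cC^s=L^\infty(I;C^s(\T^2))$ for non-integer $s>0$, and we set $\ell(r)=r\log(e/r)$ for $0\le r\le1$ and $\ell(r)=1$ for $r\geq1$. The function $\ell$ is concave and non-decreasing.

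\begin{thm}[Global solutions and dependence on the profile]\label{T1}
For every profile $b$ and every $q_0\in L^\infty(\Omega)$, the system \eqref{QG} has a unique global weak solution. It is Lagrangian and belongs to $C(\R^+;L^p(\Omega))$ for all $p<\infty$. Let $\tilde q,\tilde u,\tilde X$ correspond to another pair $(\tilde b,\tilde q_0)$.
\begin{enumerate}
\item[(i)] Let $M>0$ be an upper bound for $\norm{q_0}_{L^\infty}$ and $\norm{\tilde q_0}_{L^\infty}$, and put
\[
\kappa=\|b-\tilde b\|_{L^1(I)}^{1/2}+M^{-1}\norm{q_0-\tilde q_0}_{L^1(\Omega)}.
\]
There is a universal constant $C$ such that, for all $t\ge0$,
\[
\int_\Omega d\big(X(t),\tilde X(t)\big)\le C\kappa^{\exp(-CMt)},\qquad
\norm{u(t)-\tilde u(t)}_{L^1}\le CM\,\ell\big(\kappa^{\exp(-CMt)}\big).
\]
If $\tilde q_0=q_0$ and $\tilde b\to b$ in $L^1(I)$, then $\tilde q\to q$ in $C([0,T];L^p)$ for all $T,p<\infty$.
\item[(ii)] If $q_0\in\cC^s$, then $\sup_{t\le T}\norm{q(t)}_{\cC^s}\le C_T$, where $C_T$ depends only on $T$, $s$ and $\norm{q_0}_{\cC^s}$. If moreover $s>1$ and $\tilde q_0=q_0$, then
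\[
\sup_{t\le T}\big(\norm{q(t)-\tilde q(t)}_{L^1}+\norm{u(t)-\tilde u(t)}_{L^1}\big)\le C_T\|b-\tilde b\|_{L^1(I)}.
\]
\end{enumerate}
\end{thm}

No vertical regularity is required of $q_0$ or of $b$. The two limits are immediate consequences.

\begin{cor}\label{cor}
Fix $q_0\in L^\infty(\Omega)$ and $T>0$. Let $\gamma<\frac12\exp(-CT\norm{q_0}_{L^\infty})$, or let $\gamma=1$ if $q_0\in\cC^s$ for some $s>1$. Start the layered models from the layer averages of $q_0$, and measure differences of velocities in $L^\infty(0,T;L^1(\Omega))$.
\begin{enumerate}
\item[(i)] Let $b_\delta$ be profiles that equal $0$ below $h-\delta$ and $g>0$ above $h+\delta$, where $h\in I$. As $\delta\to0$, their velocities converge at the rate $\delta^\gamma$ to the velocity of the two-layer model with $h_1=h$ and $g_1=g$.
\item[(ii)] Let $b$ be any profile, and let $b_N$ be the staircase obtained by averaging it over $N$ equal intervals. The velocity of the corresponding layered model converges to that of \eqref{QG} at the rate $N^{-\gamma}$.
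\end{enumerate}
\end{cor}

\begin{proof}
By monotonicity, $\|b_\delta-g\mathbf 1_{(h,1)}\|_{L^1}\le2g\delta$ and $\norm{b-b_N}_{L^1}\le db(I)/N$. Apply Theorem \ref{T1} with $\tilde q_0=q_0$, and recall that over a staircase the layer averages solve \eqref{layers}.
\end{proof}

The second aim of the paper is to derive the layered models from the equations of a continuously stratified fluid. Writing $\gr=(\nabla,\partial_z)$, we consider the rotating Boussinesq system
\begin{equation}\label{Bq}\tag{B}
\left\{
\begin{array}{l}
\partial_tv+v\cdot\gr v+\eps^{-1}e_3\times v+\gr p-\nu(\Delta+\partial_z^2)v=\eps^{-2}Be_3,\\[1mm]
\partial_tB+v\cdot\gr B=0,\qquad \gr\cdot v=0,\qquad v_3|_{z=0,1}=0,
\end{array}\right.
\end{equation}
where $B$ is the total buoyancy, $\eps$ is the common value of the Rossby and Froude numbers, and $\nu\ge0$. The lids are stress-free when $\nu>0$. The limit $\eps\to0$ over a \emph{fixed smooth} profile is classical \cite{BB,DG}. We let the profile degenerate at the same time. Given a profile $b$, consider non-decreasing functions $b_\delta\in C^2(\R)$, constant on $(-\infty,-1]$ and on $[2,\infty)$, such that
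\begin{equation}\label{bdelta}
\norm{b_\delta'}_{L^\infty}\le A\delta^{-1},\qquad \norm{b_\delta''}_{L^\infty}\le A\delta^{-2},\qquad \norm{b_\delta-b}_{L^1(I)}\le A\delta .
\end{equation}
Mollifying $b$ at the scale $\delta$ gives such a family. We denote by $(q^\delta,\psi^\delta,\zeta^\delta,u^\delta)$ the solution of \eqref{QG} with profile $b_\delta$ and datum $q_0$.

\begin{thm}[Derivation from the Boussinesq equations]\label{T2}
Let $q_0\in\bigcap_s\cC^s$ and $T>0$, and let $(q,\psi,u)$ solve \eqref{QG} with the profile $b$. There is $C=C(A,T,q_0)$ with the following property. Let $0<\delta\le1$, $0<\eps\le\delta^2$ and $\nu\ge0$. Let $(v,B)$ be any finite-energy solution of \eqref{Bq} on $[0,T]$, in the sense of Section \ref{S4}, whose data satisfy
\[
B(0)=b_\delta(z+\eps\eta_0),\qquad \|v(0)-(u^\delta(0),0)\|_{L^2}+\|\eta_0-\zeta^\delta(0)\|_{L^2}\le\eps
\]
for some $\eta_0$. Then
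\begin{equation}\label{mainB}
\sup_{t\le T}\norm{v(t)-(u(t),0)}_{L^2(\Omega)}\le C\delta^{1/2}+C(\eps+\nu^{1/2})\,e^{C/\delta}.
\end{equation}
In particular, if $\nu\le\eps$, $\delta\to0$ and $\delta|\log\eps|\to\infty$, then $v\to(u,0)$ in $L^\infty(0,T;L^2)$. In this limit, $\eps^{-1}(B-b_\delta)\to\partial_z\psi$ in the sense of distributions.
\end{thm}

\begin{rem}
When $b$ has a single jump, Theorem \ref{T2} derives the two-layer model from the Euler--Boussinesq or Navier--Stokes--Boussinesq equations, for arbitrarily large $T$ and $q_0$. The limit velocity is then in general a three-dimensional vortex sheet.
\end{rem}

Finally, we allow the buoyancy to vary along the lids. The conditions on $\zeta$ become
\begin{equation}\label{lids}
\zeta|_{z=i}=\theta_i,\qquad \partial_t\theta_i+u|_{z=i}\cdot\nabla\theta_i=0,\qquad i\in\{0,1\}.
\end{equation}
This system couples $q$ to two equations of surface quasi-geostrophic type, so we only compare solutions while the limit is regular. Following Bretherton \cite{Bre}, we regard $\theta_i$ as sheets of potential vorticity. Let $\mu$ be the Lebesgue measure on $[0,1]$ plus unit masses at $0$ and $1$. Let $Q$ equal $q$ for $z\in I$, $\theta_0$ at $z=0$, and $-\theta_1$ at $z=1$.

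\begin{thm}[Many layers with surface buoyancy]\label{T3}
Let $b$ be Lipschitz and strictly increasing, and let $Q$ solve \eqref{QG} with the boundary conditions \eqref{lids} on $[0,T]$. Assume that $Q(t,\cdot,z)$ is bounded in $H^3(\T^2)$, uniformly in $(t,z)$. Divide $[0,1]$ into $N\ge2$ equal intervals $I_j$. Let $b_N$ equal $b(0)$ on $I_1$, $b(1)$ on $I_N$, and the midpoint value of $b$ on the other intervals. Let $u_N$ be the velocity of the corresponding model \eqref{layers} with data $q_j(0)=N\int_{I_j}Q(0)\,d\mu$. Then
\[
\sup_{t\le T}\norm{u(t)-u_N(t)}_{L^2(\Omega)}\le C/N,
\]
with $C$ independent of $N$.
\end{thm}

\subsubsection*{Structure of the paper}
Section \ref{S2} contains the estimates on the map $q\mapsto u$. Theorem \ref{T1} is proved in Section \ref{S3}, where we also show that its exponents and its topology are the right ones. Theorems \ref{T2} and \ref{T3} are proved in Sections \ref{S4} and \ref{S5}.

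\section{Vertical inversion and kernel estimates}\label{S2}

In this section and the next, the constants hidden in $\lesssim$ may depend on indices of regularity, but never on the profiles.

\subsection{A two-point boundary value problem}
For $\lambda>0$, consider
\begin{equation}\label{bvp}
\lambda\phi-\xi'=g,\qquad d\phi=\xi\,db,\qquad \xi(0)=\xi(1)=0.
\end{equation}
This is the equation of a Krein string \cite{KK}. We prove the few facts that we need about it.

\begin{lem}\label{Lbvp}
For $g\in L^2(I)$, problem \eqref{bvp} has a unique solution $(\phi,\xi)\in BV(I)\times H^1_0(I)$. The operator $R_\lambda:g\mapsto\phi$ is symmetric, and
\begin{equation}\label{contr}
\norm{\lambda R_\lambda g}_{L^p}\le\norm g_{L^p},\qquad p\in\{2,\infty\}.
\end{equation}
If $(\tilde\phi,\tilde\xi)$ solves \eqref{bvp} with profile $\tilde b$ and right-hand side $\tilde g$, then
\begin{equation}\label{recip}
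\int_I\tilde g\,(R_\lambda-\tilde R_\lambda)g\,dz=-\int_I(b-\tilde b)\,(\xi\tilde\xi)'\,dz.
\end{equation}
\end{lem}

\begin{proof}
With $\phi=(g+\xi')/\lambda$, problem \eqref{bvp} is equivalent to
\[
\int_I\xi'\chi'\,dz+\lambda\int_I\xi\chi\,db=-\int_Ig\chi'\,dz\qquad\text{for all }\chi\in H_0^1(I).
\]
The Lax--Milgram theorem gives a unique $\xi$, and $\phi\in BV(I)$ because $d\phi=\xi\,db$.

Let $F\in C^1(\R)$ be non-decreasing. The chain rule in $BV$ \cite[Theorem 3.96]{AFP} gives $d(F\circ\phi)=c\,d\phi$, where
\[
c(z)=\int_0^1F'\big((1-s)\phi(z-)+s\phi(z+)\big)\,ds\ge0.
\]
Hence $-\int\xi'F(\phi)\,dz=\int c\,\xi^2\,db\ge0$, and so $\lambda\int\phi F(\phi)\le\int gF(\phi)$. The choice $F(r)=r^{2n-1}$ gives \eqref{contr} for $p=2n$, and we let $n\to\infty$.

Next, integration by parts yields
\[
\int\tilde g\phi=\lambda\int\phi\tilde\phi+\int\xi\tilde\xi\,db,\qquad
\int g\tilde\phi=\lambda\int\phi\tilde\phi+\int\xi\tilde\xi\,d\tilde b.
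\]
For $\tilde b=b$ this shows the symmetry. In general, the left-hand side of \eqref{recip} is therefore $\int\xi\tilde\xi\,d(b-\tilde b)$, and one more integration by parts concludes the proof.
\end{proof}

We set $T_\lambda=\lambda R_\lambda-\mathrm{Id}$, so that $\xi'=T_\lambda g$ and $\xi(z)=\int_0^zT_\lambda g$.

\begin{lem}\label{Lsymb}
For every integer $n\ge0$ and every $\lambda>0$,
\[
\norm{\partial_\lambda^nR_\lambda}_{L^\infty\to L^\infty}\lesssim\lambda^{-1-n},\quad
\norm{\partial_\lambda^nT_\lambda}_{L^\infty\to L^\infty}\lesssim\lambda^{-n},\quad
\|\partial_\lambda^n(R_\lambda-\tilde R_\lambda)\|_{L^\infty\to L^1}\lesssim\lambda^{-n}\|b-\tilde b\|_{L^1}.
\]
\end{lem}

\begin{proof}
Uniqueness in \eqref{bvp} implies the identity $R_\lambda-R_{\lambda'}=(\lambda'-\lambda)R_\lambda R_{\lambda'}$. Thus $\partial_\lambda^nR_\lambda=(-1)^nn!\,R_\lambda^{n+1}$, and the first two bounds follow from \eqref{contr}. The second bound shows that $\partial_\lambda^n\xi$ has size $\lambda^{-n}\norm g_{L^\infty}$ in $W^{1,\infty}(I)$, and likewise for $\tilde\xi$. Differentiating \eqref{recip} and taking the supremum over $\norm{\tilde g}_{L^\infty}\le1$ gives the third bound.
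\end{proof}

\subsection{Estimates on the velocity}
By Lemma \ref{Lbvp}, the second line of \eqref{QG} is solved by
\[
\hat\psi_k=-R_{|k|^2}\hat q_k,\qquad \partial_z\hat\zeta_k=-T_{|k|^2}\hat q_k,\qquad k\in\mathbb Z^2\setminus\{0\},
\]
where hats denote Fourier coefficients in $x$. We write $u=K_bq$. The operator $K_b$ acts on any bounded function, by discarding the mode $k=0$.

\begin{prop}\label{Pker}
Let $q\in L^\infty(\Omega)$, $u=K_bq$ and $M\geq\norm q_{L^\infty}$. For almost every $z$ and all $x,y$,
\begin{equation}\label{LL}
|u(x,z)|\lesssim M,\qquad |u(x,z)-u(y,z)|\lesssim M\ell(d(x,y)).
\end{equation}
Moreover, for non-integer $s>0$,
\begin{gather}
\norm{\nabla u}_{L^2}\le\norm q_{L^2},\qquad\norm u_{L^1}\lesssim\norm q_{L^1},\label{Lp}\\
\norm{\psi}_{\cC^{s+2}}+\norm\zeta_{\cC^s}+\norm{\partial_z\zeta}_{\cC^s}\lesssim\norm q_{\cC^s},\qquad
\norm{\nabla u}_{L^\infty}\lesssim M\log\big(e+M^{-1}\norm q_{\cC^s}\big).\label{Hol}
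\end{gather}
Finally, with $\beta=\|b-\tilde b\|_{L^1}$,
\begin{equation}\label{diff}
\norm{(K_b-K_{\tilde b})q}_{L^1}\lesssim\beta^{1/2}M,\qquad
\norm{(K_b-K_{\tilde b})q}_{L^1}\lesssim\beta\norm q_{\cC^s}\quad\text{if }s>1.
\end{equation}
\end{prop}

\begin{proof}
Let $(\Delta_j)_{j\ge0}$ be a Littlewood--Paley decomposition in $x$ of functions with zero mean, with $\Delta_j$ supported in $2^{j-1}\le|k|\le2^{j+1}$. Let $\chi$ be smooth, supported in an annulus, and equal to $1$ on $\frac12\le|k|\le2$. Suppose that $m(\lambda):E\to F$ are operators between Banach spaces with $\norm{\partial_\lambda^nm(\lambda)}\lesssim\Lambda\lambda^{-a-n}$ for all $n$. By scaling and integration by parts, the inverse Fourier transform on $\R^2$ of $\chi(2^{-j}k)\,m(|k|^2)$ has operator norm
\[
\lesssim\Lambda\,2^{-2aj}\,2^{2j}(1+2^j|x|)^{-4}.
\]
We convolve it with $\Delta_jq$, which is a trigonometric polynomial with coefficients in $E=L^\infty(I)$. Each derivative in $x$ costs a factor $2^j$. Applied to the symbols of Lemma \ref{Lsymb}, this gives
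\begin{gather*}
\norm{\nabla^n\Delta_j\psi}_{L^\infty}\lesssim2^{(n-2)j}\norm{\Delta_jq}_{L^\infty},\qquad
\norm{\Delta_j\zeta}_{L^\infty}+\norm{\Delta_j\partial_z\zeta}_{L^\infty}\lesssim\norm{\Delta_jq}_{L^\infty},\\
\norm{\Delta_j(K_b-K_{\tilde b})q}_{L^1}\lesssim2^j\min\{\beta,4^{-j}\}\norm{\Delta_jq}_{L^\infty}.
\end{gather*}
Now $\norm{\Delta_jq}_{L^\infty}\lesssim\min\{M,2^{-js}\norm q_{\cC^s}\}$, and $\sup_j2^{js}\norm{\Delta_j\cdot}_{L^\infty}$ is equivalent to the norm of $\cC^s$ on functions with zero horizontal mean. Since
\[
\sum_j\min\{r,2^{-j}\}\lesssim\ell(r)\qquad\text{and}\qquad\sum_j2^j\min\{\beta,4^{-j}\}\lesssim\beta^{1/2},
\]
summation over $j$ yields \eqref{LL}, \eqref{Hol} and \eqref{diff}.

The first bound in \eqref{Lp} follows from \eqref{contr} and Plancherel's theorem. As $R_\lambda$ is symmetric, the adjoint of $K_b=(K_b^1,K_b^2)$ is
\begin{equation}\label{adj}
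K_b^*\varphi=-K_b^1\varphi_1-K_b^2\varphi_2 .
\end{equation}
Thus $K_b^*$ also satisfies \eqref{LL}, and the second bound in \eqref{Lp} follows by duality.
\end{proof}

\subsection{Osgood's lemma}
We use it in the following form. If $0\le y\le6$ and $y(t)\le\kappa+m\int_0^t\ell(y)$, then
\begin{equation}\label{Osg}
y(t)\lesssim\kappa^{\exp(-mt)}.
\end{equation}
Indeed, for $0<\kappa\le1$, the function $y$ stays below the solution $e(\kappa/e)^{\exp(-mt)}$ of the corresponding equation until the latter reaches $1$. After that time, or if $\kappa>1$, the bound is trivial. The case $\kappa=0$ follows by passing to the limit.

\section{Weak and Lagrangian solutions}\label{S3}

We call $X:\Omega\to\T^2$ a \emph{rearrangement} if it is measurable and $X(\cdot,z)$ is an area-preserving homeomorphism for almost every $z$. Compositions and inverses are taken at fixed $z$. We put
\[
D(X,\tilde X)=\int_\Omega d(X,\tilde X).
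\]
A horizontally divergence-free field that satisfies \eqref{LL} has a unique flow-map, which is a rearrangement at each time. By \eqref{Osg}, this map and its inverse are H\"older continuous in $x$ with exponent $\exp(-CMt)$. If $u$ and $\tilde u$ are two such fields, then Jensen's inequality and the preservation of area give
\begin{equation}\label{flows}
D(X(t),\tilde X(t))\le\int_0^t\Big(CM\,\ell\big(D(X,\tilde X)\big)+\norm{u-\tilde u}_{L^1}\Big)ds.
\end{equation}
The next lemma bounds the last term. It is the counterpart, for arbitrary profiles, of the kernel estimate used in \cite{CS,HH}.

\begin{lem}\label{Lcomp}
Let $X,\tilde X$ be rearrangements and let $|f|,|\tilde f|\le M$. Then
\[
\big\|K_b(f\circ X^{-1})-K_{\tilde b}(\tilde f\circ\tilde X^{-1})\big\|_{L^1}
\lesssim M\ell\big(D(X,\tilde X)\big)+\|f-\tilde f\|_{L^1}+M\|b-\tilde b\|_{L^1}^{1/2}.
\]
\end{lem}

\begin{proof}
By \eqref{diff} we may assume that $\tilde b=b$. Let $\varphi$ be a vector field with $|\varphi|\le1$, and let $\Theta=K_b^*\varphi$. Pairing the difference with $\varphi$ and changing variables, we obtain
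\[
\int_\Omega f\,(\Theta\circ X-\Theta\circ\tilde X)+\int_\Omega(f-\tilde f)\,\Theta\circ\tilde X .
\]
By \eqref{adj}, $\Theta$ satisfies \eqref{LL} with $M=1$. We conclude with Jensen's inequality.
\end{proof}

\subsection{Existence of global solutions}
Let $X^0(t,x,z)=x$. Given $X^n$, set $q^n=q_0\circ(X^n)^{-1}$ and $u^n=K_bq^n$, and let $X^{n+1}$ be the flow-map of $u^n$. All the $u^n$ satisfy \eqref{LL} with $M=\norm{q_0}_{L^\infty}$. By \eqref{flows} and Lemma \ref{Lcomp}, the quantities $D_{n,m}=D(X^n,X^m)$ obey
\[
D_{n+1,m+1}(t)\lesssim M\int_0^t\big(\ell(D_{n+1,m+1})+\ell(D_{n,m})\big)\,ds.
\]
Hence $y=\limsup_{n,m\to\infty}D_{n,m}$ satisfies $y\lesssim M\int_0^t\ell(y)$, so that $y=0$. By Lemma \ref{Lcomp}, $u^n(t)$ converges in $L^1$ for each $t$. The limit $u$ is divergence-free and satisfies \eqref{LL}. If $X$ is its flow-map, then \eqref{flows} and \eqref{Osg} show that $D(X^n,X)\to0$. A last use of Lemma \ref{Lcomp} gives $u=K_b(q_0\circ X^{-1})$.

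Thus $q=q_0\circ X^{-1}$ is a Lagrangian solution, and a change of variables shows that it is a weak solution. It is continuous in time with values in $L^p$, as one sees by approximating $q_0$ by continuous functions.

\subsection{Stability of the flow-maps and uniqueness}
Every weak solution is Lagrangian. Indeed, for almost every $z$, the function $q(\cdot,\cdot,z)$ is a bounded solution of a linear transport equation on $\T^2$. Its velocity is divergence-free and belongs to $L^2_{\rm loc}(\R^+;H^1)$ by \eqref{Lp}. Bounded solutions of such an equation are unique \cite{DL}, and the datum transported by the flow-map is one of them.

Consider now two solutions as in Theorem \ref{T1}(i), and write $D=D(X,\tilde X)$. Lemma \ref{Lcomp} gives
\begin{equation}\label{vel}
\norm{u-\tilde u}_{L^1}\lesssim M\big(\ell(D)+\kappa\big).
\end{equation}
We may assume that $\kappa\le1$, since otherwise the estimates are trivial. Then $\ell(D)+\kappa\le2\ell(D+\kappa)$, and \eqref{flows} becomes
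\[
D(t)+\kappa\le\kappa+CM\int_0^t\ell(D+\kappa)\,ds.
\]
The two estimates in (i) follow from \eqref{Osg} and \eqref{vel}. The case $\kappa=0$ gives uniqueness.

For the last claim in (i), let $f$ be Lipschitz in $x$, uniformly in $z$. By the H\"older continuity of $X^{-1}$,
\[
\|f\circ X^{-1}-f\circ\tilde X^{-1}\|_{L^1}=\|f\circ X^{-1}\circ\tilde X-f\circ X^{-1}\circ X\|_{L^1}\le C_f\,D^{\exp(-CMt)}.
\]
Approximating $q_0$ in $L^1$ by such functions, we find that $\tilde q\to q$ in $C([0,T];L^1)$. The bound in $L^\infty$ extends this to all $p<\infty$.

\subsection{Horizontal regularity and Lipschitz dependence}
Let $q_0\in\cC^\alpha$ with $0<\alpha<1$. The iterates above satisfy
\[
\norm{q^{n+1}(t)}_{\cC^\alpha}\le\norm{q_0}_{\cC^\alpha}\exp\int_0^t\norm{\nabla u^n}_{L^\infty}ds.
\]
By \eqref{Hol}, the functions $y_n=\log(e+M^{-1}\norm{q^n}_{\cC^\alpha})$ obey $y_{n+1}(t)\le y_0+CM\int_0^ty_n$, where $y_0$ is constant in time. By induction, $y_n(t)\le y_0e^{CMt}$, and this bound passes to the limit.

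Higher regularity follows by induction on the integer part of $s$. If $q$ is bounded in $\cC^{n+\alpha}$ on $[0,T]$, then $u$ is bounded in $\cC^{n+1+\alpha}$. The flow-map and its inverse have the same regularity. Hence $q$ is bounded in $\cC^{n+1+\alpha}$, provided that $q_0$ belongs to this space. None of these bounds involves $b$.

Let finally $s>1$ and $\tilde q_0=q_0$. From $(\partial_t+\tilde u\cdot\nabla)(q-\tilde q)=(\tilde u-u)\cdot\nabla q$ and from \eqref{Lp} and \eqref{diff}, we get
\[
\norm{q(t)-\tilde q(t)}_{L^1}\le C_T\int_0^t\norm{u-\tilde u}_{L^1}ds,\qquad
\norm{u-\tilde u}_{L^1}\lesssim\norm{q-\tilde q}_{L^1}+C_T\|b-\tilde b\|_{L^1}.
\]
Gronwall's lemma completes the proof of Theorem \ref{T1}.\qed

\subsection{Optimality}
The data $q_0=g(z)\cos nx_1$ are stationary over every profile, and they provide all the examples that we need.

\subsubsection*{The exponents} Take $b=0$, $\tilde b=\sigma\mathbf 1_{(1/2,1)}$ and $g=\operatorname{sign}(z-\frac12)$. Then $u=0$, while \eqref{layers} gives
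\[
|\tilde u|=\frac{n|\sin nx_1|}{n^2+4/\sigma}.
\]
For $\sigma=4/n^2$, the norm $\norm{u-\tilde u}_{L^1}$ is a fixed multiple of $\sigma^{1/2}$. So the exponent $\frac12$ in the definition of $\kappa$ cannot be raised. For $n=1$ and $\sigma\to0$, this norm is of order $\sigma$, so the estimate in Theorem \ref{T1}(ii) is sharp too.

\subsubsection*{The rate $1/N$} For $b(z)=z$ and $q_0=\cos\pi z\cos x_1$, we have $\psi=-q_0/(1+\pi^2)$. The $L^1$ distance from $\cos\pi z$ to any step function with $N$ steps is at least $c/N$. No $N$-layer velocity can therefore do better than in Corollary \ref{cor}(ii) with $\gamma=1$.

\subsubsection*{The topology} Let $b_n$ be uniformly bounded profiles with the same mean as $b$. Suppose that their velocities converge to that of $b$ for all data $g(z)\cos x_1$ with $g$ bounded. We claim that $b_n\to b$ in $L^1$. By Helly's theorem, it is enough to identify an $L^1$ limit point $\tilde b$. Lemma \ref{Lsymb} gives $\tilde R_1=R_1$. Take $\xi=z(1-z)$, $\phi=\int_0^z\xi\,db$ and $g=\phi-\xi'$. Then $\tilde R_1g=R_1g=\phi$, which forces $\tilde\xi=\xi$ and $\xi\,d\tilde b=\xi\,db$. Hence $\tilde b=b$.

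\section{Derivation from the Boussinesq equations}\label{S4}

This section proves Theorem \ref{T2} by a relative energy argument. What makes the argument possible is that $\zeta^\delta$ is Lipschitz in \emph{all} variables, uniformly in $\delta$ and on any bounded time interval, although $u^\delta$ is not. Constants may now depend on $A$, $T$ and $q_0$.

\begin{defin}[Finite-energy solutions]
Let $v\in C_w([0,T];L^2)$ be divergence-free and tangent to the lids, with $v\in L^2(0,T;H^1)$ if $\nu>0$. Let $B\in C_w([0,T];L^2)$ be bounded. We call $(v,B)$ a \emph{finite-energy solution} of \eqref{Bq} if, for all $t\le T$,
\begin{align*}
\Big[\int_\Omega v\cdot\varphi\Big]_0^t&=\int_0^t\!\!\int_\Omega v\cdot(\partial_t\varphi+v\cdot\gr\varphi)-\eps^{-1}(e_3\times v)\cdot\varphi-\nu\gr v:\gr\varphi+\eps^{-2}B\varphi_3,\\
\Big[\int_\Omega B\chi\Big]_0^t&=\int_0^t\!\!\int_\Omega B\,(\partial_t\chi+v\cdot\gr\chi),\\
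\Big[\frac12\int_\Omega|v|^2\Big]_0^t&\le\int_0^t\!\!\int_\Omega\eps^{-2}Bv_3-\nu|\gr v|^2,\qquad\quad\Big[\int_\Omega F(B)\Big]_0^t\le0.
\end{align*}
Here $\chi$ is any Lipschitz function, $\varphi$ is any Lipschitz divergence-free field tangent to the lids, and $F:\R\to\R$ is any convex function.
\end{defin}

Classical solutions are of this kind. For $\nu>0$, Leray's construction provides global ones, as in \cite[Chapter 2]{Li}.

\subsection{An approximate solution}
Until Section \ref{S43} we drop the index $\delta$, so that $b,q,\psi,\zeta,u$ stand for $b_\delta,q^\delta,\psi^\delta,\zeta^\delta,u^\delta$. By Theorem \ref{T1}(ii), \eqref{Hol} and the equation $\partial_tq=-u\cdot\nabla q$,
\begin{equation}\label{unif}
|\partial_t^m\nabla^n\psi|+|\partial_t^m\nabla^n\zeta|+|\partial_t^m\nabla^n\partial_z\zeta|\le C_{m,n}\qquad\text{on }[0,T]\times\Omega,
\end{equation}
uniformly in $\delta$. Moreover, $\partial_zu=b'\nabla^\perp\zeta$. We set $\Dt=\partial_t+u\cdot\nabla$ and $\Phi(y)=\int_0^yb$, and we define
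\begin{gather*}
Y=z+\eps\zeta,\qquad \pi=\eps^{-2}\int_0^z\big(b(Y)-b(z')-\eps b'(z')\zeta\big)\,dz',\qquad P=\eps^{-2}\Phi(z)+\eps^{-1}\psi+\pi,\\
a=(\Dt u+\nabla\pi)^\perp,\qquad c=-\Dt\zeta,\qquad V=(u+\eps a,\ \eps c).
\end{gather*}
In the integral, $Y$ and $\zeta$ are evaluated at the height $z'$.

\begin{lem}\label{Lapp}
The field $V$ is Lipschitz, divergence-free and tangent to the lids. It satisfies $|V-(u,0)|\lesssim\eps\delta^{-2}$ and $|\gr V|\lesssim\delta^{-1}$. The residuals
\[
\mathcal R=\partial_tV+V\cdot\gr V+\eps^{-1}e_3\times V+\gr P-\eps^{-2}b(Y)e_3,\qquad \mathcal S=\partial_tY+V\cdot\gr Y
\]
satisfy $|\mathcal R|\lesssim\eps\delta^{-2}$ and $|\mathcal S|\lesssim\eps^2\delta^{-2}$.
\end{lem}

\begin{proof}
Let $\partial$ and $\partial'$ denote derivatives in $t$ or $x$. We have
\[
\partial\partial_z\pi=\frac{b'(Y)-b'(z)}{\eps}\,\partial\zeta,\qquad
\partial'\partial\partial_z\pi=b''(Y)\,\partial'\zeta\,\partial\zeta+\frac{b'(Y)-b'(z)}{\eps}\,\partial'\partial\zeta .
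\]
By \eqref{bdelta} and \eqref{unif}, these quantities are $O(\delta^{-2})$, and so is $\partial_z\pi$. Hence $a$ and all its first derivatives are $O(\delta^{-2})$. Since $\partial_zu\cdot\nabla\zeta=0$, we have $\partial_zc=-\Dt\partial_z\zeta$. So $c$ and all its first derivatives are $O(1)$. The bounds on $V$ follow, because $\eps\le\delta^2$.

The function $c$ vanishes on the lids with $\zeta$. Also, $\nabla\cdot a=-\operatorname{curl}\Dt u=-\Dt\Delta\psi$. Therefore $\gr\cdot V=-\eps\Dt q=0$.

Finally, by construction,
\[
\partial_zP=\eps^{-2}b(Y),\qquad u^\perp=-\nabla\psi,\qquad a^\perp=-\Dt u-\nabla\pi.
\]
After these cancellations, what remains is
\[
\mathcal R=\eps\big((a,c)\cdot\gr\big)(u,0)+\eps(\partial_t+V\cdot\gr)(a,c),\qquad \mathcal S=\eps^2(a,c)\cdot\gr\zeta,
\]
and these terms have the stated size.
\end{proof}

\subsection{The relative energy}
The potential part of our functional is the available potential energy of \cite{HM}, taken relative to the displaced profile $b(Y)$. A related use of convex duality appears in \cite{BC}.

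Let $J$ be the range of $b$. For $\sigma\in J$ and $y\in\R$, set
\[
\Phi^*(\sigma)=\sup_{y'\in\R}\big(\sigma y'-\Phi(y')\big),\qquad \Pi(\sigma,y)=\Phi^*(\sigma)+\Phi(y)-\sigma y.
\]
The supremum is attained in $[-1,2]$, so $\Phi^*$ is the restriction to $J$ of a convex function on $\R$. With $L=A/\delta$, we have
\begin{equation}\label{coerc}
\Pi(\sigma,y)\ge\frac{|\sigma-b(y)|^2}{2L},\qquad \Pi(b(y'),y)\le\frac L2|y-y'|^2.
\end{equation}
The first inequality follows by choosing $y'=y+(\sigma-b(y))/L$ in the supremum. The second holds because $\Pi(b(y'),y)=\Phi(y)-\Phi(y')-b(y')(y-y')$.

Taking $F=\operatorname{dist}(\cdot,J)$ in the definition shows that $B$ takes its values in $J$. We may thus define
\[
\mathcal E=\int_\Omega\frac12|w|^2+\eps^{-2}\Pi(B,Y),\qquad w=v-V.
\]

\begin{lem}\label{Lrel}
We have $\mathcal E(t)\le C(\eps^2+\nu)\,e^{C/\delta}$ for all $t\le T$.
\end{lem}

\begin{proof}
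We combine the energy inequality with the momentum equation tested against $V$. Using the identities
\[
\int V\cdot(v\cdot\gr V)=\int w\cdot\gr P=0,\qquad (e_3\times v)\cdot V=-(e_3\times V)\cdot w,
\]
we obtain
\[
\Big[\frac12\int_\Omega|w|^2\Big]_0^t\le\int_0^t\!\!\int_\Omega\eps^{-2}(B-b(Y))\,w_3-w\cdot(w\cdot\gr V)-\mathcal R\cdot w+\frac\nu4|\gr V|^2 .
\]
Next, we use the inequality for $F=\Phi^*$ and test the equation for $B$ against $Y$. Since $\int b(Y)\,v\cdot\gr Y=\int v\cdot\gr\Phi(Y)=0$, this gives
\[
\Big[\int_\Omega\Pi(B,Y)\Big]_0^t\le-\int_0^t\!\!\int_\Omega(B-b(Y))\,(\partial_tY+v\cdot\gr Y).
\]
Here $\partial_tY+v\cdot\gr Y=\mathcal S+w_3+\eps\,w\cdot\gr\zeta$. The two terms containing $(B-b(Y))w_3$ therefore cancel in $\mathcal E$.

By \eqref{coerc}, we have $\eps^{-1}\norm{B-b(Y)}_{L^2}\lesssim\delta^{-1/2}\mathcal E^{1/2}$. By \eqref{unif}, we have $|\gr\zeta|\lesssim1$. Together with Lemma \ref{Lapp}, these bounds yield
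\[
\mathcal E(t)\le\mathcal E(0)+C\int_0^t\big(\delta^{-1}\mathcal E+\eps\delta^{-5/2}\mathcal E^{1/2}+\nu\delta^{-2}\big)\,ds.
\]
The assumption on the data, Lemma \ref{Lapp} and \eqref{coerc} give $\mathcal E(0)\lesssim\eps^2\delta^{-4}$. We conclude by Young's inequality and Gronwall's lemma, absorbing the powers of $\delta^{-1}$ into the exponential.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}\label{S43}
We restore the index $\delta$. Lemmas \ref{Lapp} and \ref{Lrel} show that
\[
\|v-(u^\delta,0)\|_{L^2}\lesssim(\eps+\nu^{1/2})\,e^{C/\delta}.
\]
By Theorem \ref{T1}(ii) and \eqref{bdelta}, we have $\|u^\delta-u\|_{L^1}\lesssim\delta$. Both fields are uniformly bounded, so $\|u^\delta-u\|_{L^2}\lesssim\delta^{1/2}$. This proves \eqref{mainB}.

For the buoyancy, we write
\[
\eps^{-1}(B-b_\delta(z))=\partial_z\psi^\delta+\eps\,\partial_z\pi+\eps^{-1}(B-b_\delta(Y)).
\]
In the stated regime, the last two terms tend to zero in $L^\infty(0,T;L^2)$. Moreover, $\psi^\delta\to\psi$ in that space, by Poincar\'e's inequality in $x$. The claim follows.\qed

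\section{Buoyancy on the lids}\label{S5}

We now prove Theorem \ref{T3}. Let $A$ be the Lipschitz constant of $b$. In this section, $\norm\cdot$ denotes the norm of $L^2(\mu)$ or of $L^2(dx\,d\mu)$, and constants may depend on $A$.

\subsection{The vertical problem with boundary data}
For $G\in L^2(\mu)$ and $\lambda\ge1$, we solve \eqref{bvp} with $g=G|_I$ and with the boundary values $\xi(0)=-G(0)$ and $\xi(1)=G(1)$. Existence and uniqueness follow as in Lemma \ref{Lbvp}. We still write $\phi=R_\lambda G$, and we use $R_\lambda^N$ when the profile is $b_N$. With these conventions, $\hat\psi_k=-R_{|k|^2}\hat Q_k$.

\begin{lem}\label{Llid}
As operators on $L^2(\mu)$, $\|R_\lambda^N\|\lesssim\lambda^{-1/2}$ and $\|R_\lambda-R_\lambda^N\|\lesssim\lambda/N$.
\end{lem}

\begin{proof}
For either profile and any $f\in BV(I)$, extended to $[0,1]$ by its traces, integration by parts gives
\begin{equation}\label{ibp}
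\lambda\int_I\phi f\,dz+\int_I\xi\,df=\int Gf\,d\mu .
\end{equation}
Both profiles increase by at most $2Ar$ on $(0,r)$ and on $(1-r,1)$. For $b_N$, this is because it is constant on the two extreme layers. By the Cauchy--Schwarz inequality,
\[
|\phi(0)|^2+|\phi(1)|^2\lesssim r^{-1}\int_I\phi^2\,dz+r\int_I\xi\,d\phi .
\]
We take $r=\lambda^{-1/2}$, and $f=\phi$ in \eqref{ibp}. This gives $\norm\phi^2\lesssim\lambda^{-1/2}\int G\phi\,d\mu$, which is the first bound, for both profiles. It also implies that $\norm\xi_{H^1}\lesssim\lambda^{1/2}\norm G$, since $\xi'=\lambda\phi-g$.

Let $\tilde\xi$ correspond to the profile $b_N$ and to a second datum $\tilde G$. As in Lemma \ref{Lbvp}, the identity \eqref{ibp} leads to
\[
\int\tilde G\,(R_\lambda-R_\lambda^N)G\,d\mu=-\int_I(b-b_N)\,(\xi\tilde\xi)'\,dz .
\]
There are no boundary terms, because $b-b_N$ vanishes at both ends. The second bound follows from $\norm{b-b_N}_{L^\infty}\le A/N$.
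\end{proof}

\subsection{Proof of Theorem \ref{T3}}
The layered solution is global by Theorem \ref{T1}. Let $Q_N$ be the datum $Q(0)$ transported by $u_N$ at each height in $[0,1]$. The functions $N\int_{I_j}Q_N\,d\mu$ are transported by the layer velocities and have the same data as the $q_j$, so they coincide with them. Taking $f=\mathbf 1_{I_j}$ in \eqref{ibp}, we see that the stream function of $u_N$ has the Fourier coefficients $-R^N_{|k|^2}\hat Q_{N,k}$. Lemma \ref{Llid} and Plancherel's theorem then give
\[
\norm{u-u_N}\lesssim\norm{Q-Q_N}+N^{-1}\sup_z\norm{Q(t,\cdot,z)}_{H^3}.
\]
On the other hand, $(\partial_t+u_N\cdot\nabla)(Q-Q_N)=(u_N-u)\cdot\nabla Q$, and $\nabla Q$ is bounded by Sobolev's embedding. Hence
\[
\norm{Q(t)-Q_N(t)}\le C\int_0^t\norm{u-u_N}\,ds,
\]
and Gronwall's lemma completes the proof.\qed

\section{Endnote}

The layered and the continuously stratified quasi-geostrophic models are members of one family, indexed by the monotone profiles. This family is globally well posed in Yudovich's class with universal constants, and the dynamics depends continuously on the profile in $L^1$. Within the quasi-geostrophic theory on the torus, with constant buoyancy on the lids, this settles both the sharp stratification limit and the many-layer limit.

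At the level of the Boussinesq equations, our result is more restricted. It requires well-prepared data and a thermocline much thicker than $1/|\log\eps|$. The latter condition comes from the vertical shear, of size $1/\delta$, in Lemma \ref{Lrel}. We do not know whether regular solutions converge when $\delta$ is a power of $\eps$, and we do not treat the limit $\delta\to0$ at a fixed Rossby number. With surface buoyancy, Theorem \ref{T3} also leaves open what the layered solutions do after a possible loss of regularity in the limit system.

\begin{thebibliography}{99}

\bibitem{Ad} M.~Adim, \emph{Approximating a continuously stratified hydrostatic system by the multi-layer shallow water system}, arXiv preprint, 2023.

\bibitem{ABD} M.~Adim, R.~Bianchini and V.~Duch\^ene, \emph{Relaxing the sharp density stratification and columnar motion assumptions in layered shallow water systems}, C. R. Math. 362 (2024).

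\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BB} A.~J.~Bourgeois and J.~T.~Beale, \emph{Validity of the quasigeostrophic model for large-scale flow in the atmosphere and ocean}, SIAM J. Math. Anal. 25 (1994).

\bibitem{BC} Y.~Brenier and M.~Cullen, \emph{Rigorous derivation of the $x$-$z$ semigeostrophic equations}, Commun. Math. Sci. 7 (2009).

\bibitem{Bre} F.~P.~Bretherton, \emph{Critical layer instability in baroclinic flows}, Quart. J. Roy. Meteor. Soc. 92 (1966).

\bibitem{Ch} Q.~Chen, \emph{On the well-posedness of the inviscid multi-layer quasi-geostrophic equations}, Discrete Contin. Dyn. Syst. 39 (2019).

\bibitem{CW} R.~M.~Chen and S.~Walsh, \emph{Continuous dependence on the density for stratified steady water waves}, Arch. Ration. Mech. Anal. 219 (2016).

\bibitem{CS} G.~Crippa and G.~Stefani, \emph{An elementary proof of existence and uniqueness for the Euler flow in localized Yudovich spaces}, Calc. Var. Partial Differential Equations 63 (2024).

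\bibitem{DG} B.~Desjardins and E.~Grenier, \emph{Derivation of quasi-geostrophic potential vorticity equations}, Adv. Differential Equations 3 (1998).

\bibitem{DL} R.~J.~DiPerna and P.-L.~Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989).

\bibitem{Fr} T.~Fradin, \emph{Numerical study of the sharp stratification limit towards bilayer models}, arXiv:2603.15287.

\bibitem{HH} Z.~Hassainia and H.~Houamed, \emph{Dynamic behavior of a multi-layer quasi-geostrophic model: weak and time-periodic solutions}, arXiv preprint, September 2023.

\bibitem{HM} D.~Holliday and M.~E.~McIntyre, \emph{On potential energy density in an incompressible, stratified fluid}, J. Fluid Mech. 107 (1981).

\bibitem{Ja} G.~James, \emph{Internal travelling waves in the limit of a discontinuously stratified fluid}, Arch. Ration. Mech. Anal. 160 (2001).

\bibitem{KK} I.~S.~Kac and M.~G.~Krein, \emph{On the spectral functions of the string}, Amer. Math. Soc. Transl. (2) 103 (1974).

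\bibitem{Li} P.-L.~Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol.~1}, Oxford University Press, 1996.

\bibitem{MP} C.~Marchioro and M.~Pulvirenti, \emph{Mathematical Theory of Incompressible Nonviscous Fluids}, Springer, 1994.

\bibitem{NV} M.~Novack and A.~Vasseur, \emph{The inviscid three dimensional quasi-geostrophic system on bounded domains}, Arch. Ration. Mech. Anal. 235 (2020).

\bibitem{Pe} J.~Pedlosky, \emph{Geophysical Fluid Dynamics}, 2nd ed., Springer, 1987.

\bibitem{Ph} N.~A.~Phillips, \emph{A simple three-dimensional model for the study of large-scale extratropical flow patterns}, J. Meteor. 8 (1951).

\bibitem{PV} M.~Puel and A.~Vasseur, \emph{Global weak solutions to the inviscid 3D quasi-geostrophic equation}, Comm. Math. Phys. 339 (2015).

\bibitem{RYG} C.~B.~Rocha, W.~R.~Young and I.~Grooms, \emph{On Galerkin approximations of the surface active quasigeostrophic equations}, J. Phys. Oceanogr. 46 (2016).

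\bibitem{Yu} V.~I.~Yudovich, \emph{Non-stationary flows of an ideal incompressible fluid}, Zh. Vychisl. Mat. Mat. Fiz. 3 (1963).

\end{thebibliography}
\end{document}
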